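\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cora}{Corollary A}
\newtheorem*{corb}{Corollary B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Two generators for the twist subgroup in every genus]{The twist subgroup is generated by two elements in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 20F38, 20F05}
\keywords{Mapping class groups, nonorientable surfaces, twist subgroup, generating sets, commutators, roots of Dehn twists}

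\begin{abstract}
We prove that the twist subgroup $\T_g$ of the mapping class group of a closed nonorientable surface of genus $g$ is generated by two elements for every $g$. Both generators can be chosen to be commutators for all $g\geq 7$, which is exactly the range in which $\T_g$ is nontrivial and perfect. The same constructions show that the whole mapping class group is generated by two elements if and only if $g\neq 4$.
\end{abstract}
\maketitle

\section{Introduction}

Write $N_g$ for the closed connected nonorientable surface of genus $g$, and $\Mod(N_g)$ for its mapping class group, the group of diffeomorphisms of $N_g$ taken up to isotopy. By the work of Lickorish~\cite{l1,l2}, for $g\geq 2$ the Dehn twists about two-sided curves generate a subgroup of index two in $\Mod(N_g)$. This is the twist subgroup $\T_g$.

This paper determines the least number of elements that generate $\T_g$. Generating sets of three torsion elements were found by Du~\cite{du} for odd $g\geq5$, by Altun\"oz, Pamuk and Y{\i}ld{\i}z~\cite{apy0} for $g\geq 13$, and by Le\'sniak and Szepietowski~\cite{ls} for all $g\neq4$. For orientable surfaces, two elements suffice by a theorem of Wajnryb~\cite{w}, and Korkmaz~\cite{k2} showed that one of them can be a Dehn twist. Altun\"oz, Pamuk and Y{\i}ld{\i}z~\cite{apy1} proved that $\T_g$ is generated by two elements for odd $g\geq27$ and even $g\geq42$; their survey~\cite{apy3} records the bound $g\geq 21$ in the odd case. We remove the restriction on the genus (see Theorems~\ref{todd}, \ref{teven} and~\ref{tfour}):

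\begin{thma}
For every $g\geq1$, the twist subgroup $\T_g$ is generated by two elements.
\end{thma}

The number two is optimal for $g\geq3$, where $\T_g$ is not abelian. Since $\T_g$ maps onto the group of isometries of the intersection form on $H_1(N_g;\Z_2)$ (see~\cite{mp,apy1}), the corresponding corollary of~\cite{apy1} also holds without restriction.

\begin{cora}
For every $g$, the isometry group of $H_1(N_g;\Z_2)$ is generated by two elements.
\end{cora}

The group $\T_g$ is perfect for $g\geq7$ and has nontrivial abelianization for $2\leq g\leq 6$~\cite{k1,st}. In the first range one may ask for generators which are commutators. Baykur and Korkmaz~\cite{bk} showed that two commutators generate the mapping class group of a closed orientable surface of genus at least five. In~\cite{apy1} it is shown that two commutators generate $\T_g$ if $g=4k\geq44$ or $g=4k+1\geq29$, and that three or four suffice for the other $g\geq7$. We obtain the complete answer (see Theorems~\ref{tlarge} and~\ref{tsmall}):

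\begin{thmb}
Let $g\geq2$. The twist subgroup $\T_g$ is generated by two commutators if and only if $g\geq7$.
\end{thmb}

\begin{corb}
For every $g\geq7$, the isometry group of $H_1(N_g;\Z_2)$ is generated by two commutators.
\end{corb}

Our constructions also apply to the whole group $\Mod(N_g)$. It is generated by three elements by Szepietowski~\cite{sz}. It is generated by two elements for $g\geq19$ by Altun\"oz, Pamuk and Y{\i}ld{\i}z~\cite{apy2}, and for $g\geq13$ by Aybak and Ozden~\cite{ao}. Korkmaz~\cite{k1} showed that the abelianization of $\Mod(N_4)$ is $\Z_2^3$, so genus four is an exception. It turns out to be the only one.

\begin{thmc}
The group $\Mod(N_g)$ is generated by two elements if and only if $g\neq4$.
\end{thmc}

The method of~\cite{bk,apy1,apy2,ao} takes as one generator a product of mapping classes with disjoint supports, and recovers the factors by comparing this product with its translates under a rotation. This requires room on the surface, and we use a version of it only in Theorem~\ref{tlarge}. Our main device needs no room: two commuting roots of the same element, of coprime degrees, generate a cyclic group, and so they count as a single generator. Roots of Dehn twists about nonseparating curves were discovered by Margalit and Schleimer~\cite{ms}, and were studied on nonorientable surfaces by Parlak and Stukow~\cite{pst}. The use of a product of twists along a chain to shift that chain is taken from~\cite{w,k2}.

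\section{Background and Preliminary Results}\label{S2}

We follow the conventions of Paris and Szepietowski~\cite{ps}. The surface $N_g$ is a sphere, and $N_{g,1}$ is a disc, with $g$ crosscaps arranged in a row. The curve $a_i$ passes through the crosscaps $i$ and $i+1$. The curve $b$ passes through the first four crosscaps and is a boundary component of a regular neighbourhood of $a_1\cup a_2\cup a_3$. We write $A_i$ and $B$ for the Dehn twists about these curves, directed as in~\cite{ps}. We write $U_i$ for the crosscap transposition, the half twist that interchanges the crosscaps $i$ and $i+1$.

Mapping classes are composed from right to left, and $[F,\Phi]=F\Phi F^{-1}\Phi^{-1}$. If $F(c)=d$, then $F$ conjugates a Dehn twist about $c$ to a Dehn twist about $d$, in one of the two directions. We say that $A$ and $C$ \emph{braid} if $ACA=CAC$. Put
\[
S=A_1\cdots A_{g-1},\qquad R=U_1\cdots U_{g-1},\qquad \Delta_1=1,\quad \Delta_k=(U_1\cdots U_{k-1})\Delta_{k-1}.
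\]

\begin{theorem}[{\cite[Section 3]{ps}}]\label{tps}
For $g\geq4$, the group $\Mod(N_g)$ is generated by $B$ and the elements $A_i$, $U_i$, $1\leq i\leq g-1$. The following relations hold, where $\epsilon=\pm1$.
\begin{enumerate}
\item[(R1)] The $A_i$ satisfy the standard relations of the braid group, and so do the $U_i$. The twist $B$ braids with $A_4$ and commutes with the other $A_i$.
\item[(R2)] $A_iU_j=U_jA_i$ for $|i-j|>1$, and $BU_j=U_jB$ for $j\geq5$.
\item[(R3)] $U_{i+1}^{\epsilon}A_iU_{i+1}^{-\epsilon}=U_i^{-\epsilon}A_{i+1}U_i^{\epsilon}$.
\item[(R4)] $U_iA_iU_i^{-1}=A_i^{-1}$.
\item[(R5)] $(A_iA_{i+1})U_i(A_iA_{i+1})^{-1}=U_{i+1}^{-1}$.
\item[(R6)] $(U_3B)^2=(A_1A_2A_3)^2(U_1U_2U_3)^2$.
\item[(R7)] $\Delta_kU_i\Delta_k^{-1}=U_{k-i}$ and $\Delta_kA_i\Delta_k^{-1}=A_{k-i}^{-1}$ for $i<k\leq g$.
\item[(R8)] $\Delta_g^2=R^g=1$, and $SR^{-1}$ is an involution commuting with every $A_i$.
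\end{enumerate}
The relations \textup{(R1)--(R7)} also hold in $\Mod(N_{g,1})$.
\end{theorem}

From (R1)--(R3) and (R5) we get, for $1\leq i\leq g-2$,
\begin{equation}\label{shift}
SA_iS^{-1}=RA_iR^{-1}=A_{i+1},\qquad SU_iS^{-1}=U_{i+1}^{-1}.
\end{equation}
In particular, $\Mod(N_g)$ is generated by $B$, the $A_i$, and any one of the $U_j$. Combining (R4) and (R5) gives
\begin{equation}\label{uu}
U_i^{\epsilon}U_{i+1}^{\epsilon}=A_i^{-1}\,(U_i^{\epsilon}A_{i+1}U_i^{-\epsilon})\,A_{i+1}^{-1}A_i^{-1}.
\end{equation}

A mapping class lies in $\T_g$ if and only if its action on $H_1(N_g;\R)$ has determinant $1$~\cite{l1,st}. Thus $U_i\notin\T_g$. By the Reidemeister--Schreier method with the transversal $\{1,U_3\}$, the group $\T_g$ is generated for $g\geq 4$ by
\begin{equation}\label{rs}
A_i,\qquad B,\qquad U_3A_iU_3^{-1},\qquad U_3BU_3^{-1},\qquad U_3^2\qquad(1\leq i\leq g-1).
\end{equation}

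The next lemma is a form of Omori's generating set~\cite{om}. We include a proof because we need it for all positions and both signs.

\begin{lemma}\label{lcrit}
Let $g\geq5$, and let $G$ be a subgroup of $\Mod(N_g)$ containing $A_1,\ldots,A_{g-1}$ and an element $U_i^{\epsilon}A_jU_i^{-\epsilon}$ with $|i-j|=1$. Then $G$ contains every word of even length in the $U_k^{\pm1}$. If also $B\in G$, then $G$ contains $\T_g$.
\end{lemma}

\begin{proof}
By (R3) we may assume that $j=i+1$. Put $u_k=U_k^{\epsilon(-1)^{k-i}}$, so that $Su_kS^{-1}=u_{k+1}$. By~\eqref{uu}, we have $u_iu_{i+1}^{-1}\in G$. Conjugating by powers of $S\in G$ and multiplying, we get $u_ku_l^{-1}\in G$ for all $k,l$. As $u_4$ commutes with $u_1$ and $u_2$, we also have
\[
u_2^{-1}u_1=(u_4u_2^{-1})(u_1u_4^{-1})\in G.
\]
The elements $u_1$ and $u_2^{-1}$ braid, so $u_1^2=(u_1u_2^{-1})^2(u_2^{-1}u_1)^{-1}\in G$. Hence $u_k^2\in G$ for all $k$. It follows that all the $U_k^{\pm1}$ lie in one right coset of $G$, which proves the first claim.

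Now let $B\in G$. We have $U_3^2\in G$ and $U_3A_kU_3^{-1}=(U_3U_k)A_k^{-1}(U_3U_k)^{-1}\in G$. By (R6), also $U_3BU_3^{-1}=(U_3B)^2B^{-1}U_3^{-2}\in G$. So $G$ contains the generators~\eqref{rs}.
\end{proof}

We shall use three elementary facts about groups.

\begin{lemma}\label{lalg}
Let $G$ be a subgroup of some group.
\begin{enumerate}
\item If $P$ and $Q$ commute and $P^k=Q^n$ with $\gcd(k,n)=1$, then $\langle P,Q\rangle$ is cyclic.
\item If $A$ and $C$ braid, and $G$ contains $A$ and one of $CAC^{-1}$, $C^{-1}AC$, then $C\in G$.
\item If $A^{\pm1}XA^{\mp1}\in G$ for every $X$ in a generating set of $G$, then $G$ is normal in $\langle G,A\rangle$, and the quotient is generated by the class of $A$. The condition holds for an element $X\in G$ if $G$ contains $AA'^{-1}$ and $A^{-1}A'$, where $A'=XAX^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $i,j$ with $in+jk=1$ and put $Y=P^iQ^j$. Then $Y^n=P$ and $Y^k=Q$. For (2), note that $CAC^{-1}=A^{-1}CA$ and $C^{-1}AC=ACA^{-1}$. The first statement in (3) is clear, and the second follows from $A^{\pm1}XA^{\mp1}=A^{\pm1}A'^{\mp1}X$.
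\end{proof}

We end this section by constructing a root of a separating twist. Let $g\geq6$, and define the odd number
\[
n=g-2\ \text{ if $g$ is odd},\qquad n=g-3\ \text{ if $g$ is even}.
\]
Let $\Sigma$ be a regular neighbourhood of $a_1\cup a_2$, a one-holed torus, and let $M$ be the closure of its complement. Then $(A_1A_2)^6$ is a Dehn twist about $\partial M$.

Let $D\subset M$ be the disc around the crosscaps $4,\ldots,g$. The curve $b$ lies in $M$ and meets $D$ in a single arc, which passes through the fourth crosscap. The part of $M$ outside $D$ is a M\"obius band with a hole. Since $b$ is two-sided, it crosses this part in an orientation-reversing arc, and cutting along the arc leaves an annulus. The same description holds in $N_{g-2,1}$ for the curve $a_1$ and the disc around the crosscaps $2,\ldots,g-2$. Hence the identification of the two discs that raises the labels by two extends to a diffeomorphism $N_{g-2,1}\to M$ taking $a_1$ to $b$.

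Let $V_1,\ldots,V_{g-3}$ be the images of the standard crosscap transpositions of $N_{g-2,1}$ under this diffeomorphism. Thus $V_i=U_{i+2}$ for $i\geq2$. Put
\[
Q_0=V_1\cdots V_{g-3},\qquad
Q_1=\begin{cases}U_{g-1}Q_0U_{g-1}^{-1}&\text{if $g$ is odd,}\\ Q_0U_{g-1}&\text{if $g$ is even.}\end{cases}
\]
In the braid group on $k$ strands, $\sigma_1\cdots\sigma_{k-1}$ and $\sigma_1\cdots\sigma_{k-2}\sigma_{k-1}^2$ are the standard periodic braids, which are rotations by $2\pi/k$ and $2\pi/(k-1)$. So $M$ has a \emph{circular model}: a disc with $n$ crosscaps evenly spaced on a circle, and one more at the centre if $g$ is even, on which $Q_1$ is the rotation by $2\pi/n$, undone in a collar of $\partial M$. In particular $Q_1^n$ is a Dehn twist about $\partial M$. We let $Q$ be the one of $Q_1^{\pm1}$ for which
\begin{equation}\label{root}
Q^n=(A_1A_2)^6.
\end{equation}
The element $Q$ commutes with $A_1$ and $A_2$. It lies in $\T_g$ because $n$ is odd.

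\begin{lemma}\label{lQ}
For $g\geq6$, the group $\T_g$ is generated by $A_1,\ldots,A_{g-1}$ and $Q$.
\end{lemma}

\begin{proof}
The formula for $R$ in~\eqref{shift}, applied in $N_{g-2,1}$, gives $Q_0BQ_0^{-1}=A_4^{\pm1}$ and $Q_0A_{g-2}Q_0^{-1}=A_{g-1}$. Now $U_{g-1}$ commutes with $B$, and also with $A_4$ if $g\geq7$. Hence $Q_1^{-1}A_4Q_1=B^{\pm1}$. Moreover, $Q_1^{-1}A_{g-1}Q_1$ equals $U_{g-1}A_{g-2}^{-1}U_{g-1}^{-1}$ for odd $g$, and $U_{g-1}^{-1}A_{g-2}U_{g-1}$ for even $g$. The claim follows from Lemma~\ref{lcrit}.
\end{proof}

\section{Two generators for $\T_g$}\label{S3}

We treat odd $g\geq5$, even $g\geq6$ and $g=4$ in turn. In the first two cases we obtain generators of $\Mod(N_g)$ at the same time.

Let $g\geq5$ be odd. Cutting $N_g$ along $a_1$ gives an annulus with the crosscaps $3,\ldots,g$. We identify it with an annulus in which these crosscaps are evenly spaced along the core circle, so that the segment of the row joining them lies on the core. Let $Z$ rotate a band containing the core and the crosscaps by $2\pi/(g-2)$, the rotation being undone in the two boundary collars. Then $Z$ commutes with $A_1$, and
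\[
Z(a_i)=a_{i+1}\qquad(3\leq i\leq g-2).
\]
The power $Z^{g-2}$ is the product of the twists about the two boundary circles, in opposite directions with respect to an orientation of the annulus. Regluing these circles turns the annulus into a Klein bottle, so the two twists have the same direction in a neighbourhood of $a_1$. Thus $Z^{g-2}=A_1^{\pm2}$. Since $g-2$ is odd, $Z\in\T_g$, and the group $\langle A_1,Z\rangle$ is cyclic by Lemma~\ref{lalg}(1).

\begin{theorem}\label{todd}
Let $g\geq5$ be odd, and let $Y$ be a generator of $\langle A_1,Z\rangle$. Then $\T_g$ is generated by $A_1A_2A_3A_4B$ and $U_3YU_3^{-1}$, and $\Mod(N_g)$ is generated by $A_1A_2A_3BU_4$ and $Y$.
\end{theorem}

\begin{proof}
Let $G\leq\T_g$ be generated by the first pair. Since $U_3$ commutes with $A_1$, the group $G$ contains $A_1$ and $Z'=U_3ZU_3^{-1}$. The curves $a_1,a_2,a_3,a_4,b$ form a chain, and $A_1A_2A_3A_4B$ takes each of the first four to the next one. Hence $A_2,A_3,A_4,B\in G$. The successive images of $a_3$ under $Z'$ are
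\[
U_3(a_4),\ a_5,\ \ldots,\ a_{g-1}.
\]
So $G$ contains $U_3A_4U_3^{-1}$ and all the $A_i$. By Lemma~\ref{lcrit}, $G=\T_g$.

Now let $G$ be generated by the second pair, so that $A_1,Z\in G$. As $BU_4$ commutes with $A_1$ and $A_2$, the first generator conjugates $A_1$ to $A_2$ and $A_2$ to $A_3$. Hence $G$ contains $A_2$, $A_3$ and $BU_4$. Conjugating $A_3$ by powers of $Z$ shows that $G$ contains all the $A_i$. By (R4),
\[
BA_4B^{-1}=(BU_4)A_4^{-1}(BU_4)^{-1}\in G.
\]
Therefore $B\in G$ by Lemma~\ref{lalg}(2), and then $U_4\in G$. Thus $G=\Mod(N_g)$.
\end{proof}

Next let $g=2m\geq6$. By~\eqref{root}, we have $(A_1A_2^2)^4=(A_1A_2)^6=Q^n$. As $n$ is odd, the group $\langle A_1A_2^2,Q\rangle$ is cyclic.

\begin{theorem}\label{teven}
Let $g=2m\geq6$, let $Y$ be a generator of $\langle A_1A_2^2,Q\rangle$, and put $H=A_3A_4\cdots A_{m+1}$. Then $\T_g$ is generated by $S$ and $H^{-1}YH$, and $\Mod(N_g)$ is generated by $R$ and $H^{-1}YH$.
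\end{theorem}

\begin{proof}
Let $X$ be $S$ or $R$, and let $G=\langle X,H^{-1}YH\rangle$. Since $S\in\T_g$ and $R\notin\T_g$, it suffices to show that $G$ contains $\T_g$. By (R8), conjugation by $R$ and by $S$ agree on $\langle A_1,\ldots,A_{g-1}\rangle$.

For $1\leq i<j\leq g$, put
\[
A_{i,j}=(A_{i+1}\cdots A_{j-1})^{-1}A_i(A_{i+1}\cdots A_{j-1})=(A_i\cdots A_{j-2})A_{j-1}(A_i\cdots A_{j-2})^{-1}.
\]
These are the images of the band generators of the braid group~\cite{bkl}, the half twists along the chords $\{i,j\}$ of a convex $g$-gon. Disjoint chords give commuting elements, and chords with one common endpoint give elements that braid. Conjugation by $X$ rotates the polygon: it takes $A_{i,j}$ to $A_{i+1,j+1}$ for $j<g$, and $A_{i,g}$ to $A_{1,i+1}$.

Put $A_0=A_{1,g}$ and $C=A_{2,m+2}=H^{-1}A_2H$. Since $H$ commutes with $A_1$, the group $G$ is generated by
\[
X,\qquad P=A_1C^2,\qquad Q'=H^{-1}QH.
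\]
The chord of $C$ is a diameter, so $X^m$ commutes with $C$. Hence $G$ contains
\[
P\,(X^mPX^{-m})^{-1}=A_1A_{m+1}^{-1}\qquad\text{and}\qquad X^{-1}(A_1A_{m+1}^{-1})X=A_0A_m^{-1}.
\]
As $m\geq3$, the elements $A_0$, $C$, $A_m$ commute pairwise, and $A_1$ commutes with $A_m$ and $A_{m+1}$. Thus
\[
P(A_0A_m^{-1})P^{-1}=A_1A_0A_1^{-1}A_m^{-1}=A_0^{-1}A_1A_0A_m^{-1}\in G.
\]
Conjugating this element by $A_0A_m^{-1}$ gives $A_1A_m^{-1}\in G$. Together with $A_1A_{m+1}^{-1}\in G$, this shows that $A_mA_{m+1}^{-1}$ and $A_m^{-1}A_{m+1}$ lie in $G$. Conjugating by $X^{1-m}$, we get $A_1A_2^{-1},\,A_1^{-1}A_2\in G$.

We apply Lemma~\ref{lalg}(3) with $A=A_1$. Its condition holds for $X$ by what we have just shown. It holds for $Q'$, which commutes with $A_1$. It holds for $P$, because $A_m$ commutes with $P$, so that $A_1$ conjugates $P$ in the same way as $A_1A_m^{-1}\in G$ does. Hence $G$ is normal in $\Gamma=\langle G,A_1\rangle$, and $\Gamma/G$ is generated by the class of $A_1$.

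The group $\Gamma$ contains all the $A_i$, hence $H$ and $Q$, and hence $\T_g$ by Lemma~\ref{lQ}. In $\Gamma$, the twist $A_1$ is conjugate to $C$, and it is conjugate to $A_1^{-1}$ by $U_1U_3$. So in the abelian group $\Gamma/G$ we have $A_1^3=P=1$ and $A_1^2=1$. Therefore $G=\Gamma$.
\end{proof}

\begin{theorem}\label{tfour}
The twist subgroup $\T_4$ is generated by $BU_1U_2$ and $A_1\Delta_4$.
\end{theorem}

\begin{proof}
Put $\Delta=\Delta_4=U_1U_2U_3U_1U_2U_1$, $\zeta=U_1U_2$, $X=B\zeta$ and $Y=A_1\Delta$. Then $G=\langle X,Y\rangle$ is a subgroup of $\T_4$. By (R8), we have $S^2=R^2$ and $S^4=\Delta^2=1$. In particular, conjugation by $S^2$ interchanges $A_1$ and $A_3$.

Since $R^2=\Delta U_1^{-1}U_3$, relation (R7) gives $\zeta\Delta=\Delta U_3U_2=R^2\zeta$. Also $\zeta A_1\zeta^{-1}=A_2$ by (R3), and $B$ commutes with $A_1,A_2,A_3$. Hence
\[
Y':=XYX^{-1}=A_2S^2\in G.
\]
By (R7), conjugation by $\Delta$ takes $A_i$ to $A_{4-i}^{-1}$, and so it inverts $S$. Thus $G$ contains
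\[
Y^2=A_1A_3^{-1},\qquad Y'Y^{-2}Y'^{-1}=A_2A_1A_3^{-1}A_2^{-1},\qquad YY'Y^{-1}=A_1A_2^{-1}S^2A_1^{-1}.
\]

Let $\mathcal B=\langle A_1,A_2,A_3\rangle$. The kernel of the homomorphism from the braid group on four strands to the braid group on three strands that identifies $\sigma_1$ and $\sigma_3$ is generated by $\sigma_1\sigma_3^{-1}$ and $\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}$~\cite{gl}. So the first two elements displayed above generate a normal subgroup $K$ of $\mathcal B$, and $K\leq G$.

In $\mathcal B/K$ we have $A_1=A_3$, and $z=S^2=(A_1A_2)^3$ is central with $z^2=1$. The image of $G\cap\mathcal B$ in this quotient contains $A_2z$ and $A_1A_2^{-1}A_1^{-1}z=A_2^{-1}A_1^{-1}A_2z$. Hence it contains $A_1z$ and $(A_1z\cdot A_2z)^3=z$, so it is all of $\mathcal B/K$. We conclude that $A_1,A_2,A_3\in G$.

By (R3) and (R4),
\[
U_1A_2^{-1}U_1^{-1}=\zeta^{-1}A_1\zeta=X^{-1}A_1X\in G.
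\]
So $\zeta\in G$ by~\eqref{uu}, and $B=X\zeta^{-1}\in G$.

It remains to find the other generators in~\eqref{rs}. The element $R$ takes $(a_1,a_2)$ to $(a_2,a_3)$, so both $b$ and $R(b)$ are disjoint from $a_2\cup a_3$. The complement of $a_2\cup a_3$ in $N_4$ is a one-holed Klein bottle, which has only one isotopy class of nonseparating two-sided curves. Hence $R(b)=b$. As $U_3=\zeta^{-1}R$, we get
\[
U_3A_2U_3^{-1}=\zeta^{-1}A_3\zeta\in G,\qquad U_3BU_3^{-1}=\zeta^{-1}B^{\pm1}\zeta\in G.
\]
Moreover, $U_3$ commutes with $A_1$ and inverts $A_3$. Finally, (R6) gives $(U_3B)^2=S^4=1$, so $U_3^2=(U_3BU_3^{-1})^{-1}B^{-1}\in G$. Hence $G=\T_4$.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
The group $\Mod(N_1)$ is trivial. We have $\Mod(N_2)\cong\Z_2^2$ and $\T_2\cong\Z_2$ by~\cite{l1}, and $\Mod(N_3)\cong GL(2,\Z)$ and $\T_3\cong SL(2,\Z)$ by~\cite{bc}. Each of these groups is generated by two elements. Theorem~\ref{tfour} covers $\T_4$, and Theorems~\ref{todd} and~\ref{teven} cover both groups for $g\geq5$. The group $\Mod(N_4)$ maps onto $\Z_2^3$~\cite{k1}, so it is not generated by two elements.
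\end{proof}

\section{Two commutator generators for $\T_g$}\label{S4}

In this section $g\geq7$, so $\T_g$ is perfect. By a commutator we mean a commutator of two elements of $\T_g$. This property is invariant under conjugation in $\Mod(N_g)$, because $\T_g$ is a normal subgroup.

\begin{lemma}\label{lcom}
Suppose that $F_1\in\T_g$ commutes with an element outside $\T_g$, and that $F_2$ is conjugate to $F_1^{-1}$ in $\Mod(N_g)$. Then $F_1F_2$ is a commutator.
\end{lemma}

\begin{proof}
Write $F_2=\Phi F_1^{-1}\Phi^{-1}$. After multiplying $\Phi$ on the right by the given element if necessary, we have $\Phi\in\T_g$. Then $F_1F_2=[F_1,\Phi]$.
\end{proof}

\begin{proposition}\label{pchain}
Let $C_1,\ldots,C_k$ be Dehn twists satisfying the standard relations of the braid group. Put $L=C_1\cdots C_k$ and $m=\lceil k/2\rceil$. Suppose that $m\leq g-3$ and that $C_i=A_i$ for $i\leq m$. If $k$ is even, then $L$ is a commutator. If $k$ is odd, then $C_jL$ is a commutator for every $j$.
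\end{proposition}

\begin{proof}
Put $L_1=A_1\cdots A_m$ and $L_2=C_{k-m+1}\cdots C_k=L^{k-m}L_1L^{m-k}$. The element $L_1$ commutes with $U_{g-1}$, and $\Delta_{m+1}$ conjugates it to its inverse. By Lemma~\ref{lcom}, the product of any two conjugates of $L_1$ is a commutator. If $k$ is even, then $L=L_1L_2$. If $k$ is odd, then a power of $L$ conjugates $C_jL$ to $C_mL=(C_mL_1C_m^{-1})L_2$.
\end{proof}

For $g\geq11$ we use the elements
\[
\Psi=U_2U_4U_3U_6U_5U_4,\qquad W=\Psi A_1A_2B\Psi^{-1}.
\]

\begin{theorem}\label{tlarge}
Let $g\geq11$. Put $X=S$ if $g$ is odd, and $X=A_{g-1}S$ if $g$ is even. Then $X$ and $Y=A_{g-2}W$ are commutators, and they generate $\T_g$.
\end{theorem}

\begin{proof}
The element $X$ is a commutator by Proposition~\ref{pchain}. Since $\Psi$ commutes with $A_{g-2}$, the element $Y$ is conjugate to $(A_1A_{g-2})(A_2B)$. By (R1), $A_2B$ is conjugate successively to $A_2A_4$, $A_1A_3$ and $A_1A_{g-2}$. The last element commutes with $U_3$, and $U_1U_{g-2}$ conjugates it to its inverse. So $Y$ is a commutator by Lemma~\ref{lcom}.

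We claim that $W$ commutes with $W'=SWS^{-1}$. Put $f_i=U_{i+1}(a_i)$, and let $F_i=U_{i+1}A_iU_{i+1}^{-1}$. Using (R2) and the relation $U_iU_{i+1}(a_i)=a_{i+1}$, and writing $\Psi=U_6(U_4U_5)U_2(U_3U_4)$ for the third curve, we find
\[
\Psi(a_1,a_2,a_3)=(f_1,f_3,f_5),\qquad W=F_1F_3\tilde B,\quad\text{where }\tilde B=\Psi B\Psi^{-1}.
\]
Thus $W$ is supported in a regular neighbourhood of $f_1\cup f_3\cup f_5$. By~\eqref{shift} and (R3),
\[
S(f_i)=U_{i+2}^{-1}(a_{i+1})=U_{i+1}(a_{i+2}).
\]
This curve is disjoint from $f_i=U_{i+1}(a_i)$ and from $f_{i+2}=U_{i+2}^{-1}(a_{i+3})$. It is also disjoint from $f_j$ for $j\leq i-2$ and for $j\geq i+4$, since the two curves then lie in disjoint discs with crosscaps. Hence the chain $f_1\cup f_3\cup f_5$ can be made disjoint from its image under $S$, which proves the claim.

Let $G=\langle X,Y\rangle$, $A=A_{g-2}$ and $A'=A_{g-1}$. Both $W$ and $W'$ are supported in the disc around the first eight crosscaps, so they commute with $A$ and $A'$. Hence
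\[
XAX^{-1}=A',\qquad Y':=XYX^{-1}=A'W'.
\]
Since $A$ and $A'$ braid while $W$ and $W'$ commute, we have
\[
(YY'Y)(Y'YY')^{-1}=WW'^{-1}\in G.
\]
Comparing with $YY'^{-1}$ and $Y^{-1}Y'$, we see that $AA'^{-1}$ and $A^{-1}A'$ lie in $G$. Also $A$ commutes with $Y$. By Lemma~\ref{lalg}(3), $G$ is normal in $\Gamma=\langle G,A\rangle$ with cyclic quotient. As $\T_g$ is perfect, it remains to show that $\Gamma=\T_g$.

The group $\Gamma$ contains $W$, $A'$ and $S$, hence all the $A_i$. By (R2) and (R3),
\[
\Psi^{-1}A_7\Psi=(U_7U_6U_5)A_4(U_7U_6U_5)^{-1},
\]
and $U_7U_6U_5$ commutes with $B$. So $A_7$ braids with $\tilde B$. It commutes with $F_1$ and $F_3$, so $\tilde B^{-1}A_7\tilde B=W^{-1}A_7W\in\Gamma$. By Lemma~\ref{lalg}(2), $\tilde B\in\Gamma$, and hence $F_1F_3\in\Gamma$.

Similarly, $A_5$ commutes with $F_1$. It braids with $F_3$, because $U_4^{-1}A_5U_4=U_5A_4U_5^{-1}$ braids with $A_3$. So $F_3\in\Gamma$ by the same argument. By Lemma~\ref{lcrit}, $\Gamma$ contains the word $\Psi$, which has even length. Thus $B=\Psi^{-1}\tilde B\Psi\in\Gamma$, and the same lemma gives $\Gamma=\T_g$.
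\end{proof}

For the four remaining genera we return to the root $Q$. Its degree is $n=5$ for $g=7,8$, and $n=7$ for $g=9,10$. Put $C_i=A_i$ for $i\leq g-1$. If $g$ is odd, let $C_g$ be the twist about a boundary component of a regular neighbourhood of $a_1\cup\cdots\cup a_{g-2}$. This curve meets $a_{g-1}$ once, and we direct $C_g$ so that it braids with $A_{g-1}$. In both parities, $C_1,\ldots,C_{n+2}$ satisfy the standard relations of the braid group.

\begin{theorem}\label{tsmall}
Let $7\leq g\leq10$. Then $X=C_1^2C_2\cdots C_{n+2}$ and $Y=(A_1A_2)^{-1}Q$ are commutators, and they generate $\T_g$.
\end{theorem}

\begin{proof}
Let $G=\langle X,Y\rangle$ and $P=A_1A_2$. By~\eqref{root}, we have $Y^n=P^{6-n}=P^{\pm1}$. So $G$ is generated by $X$, $P$ and $Q$.

Put $E=A_1A_2A_1^{-1}$, so that $P=EA_1$. We have $XA_1X^{-1}=E$, and $XA_iX^{-1}=A_{i+1}$ for $2\leq i\leq g-2$. Hence $G$ contains
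\[
P^{-1}(XPX^{-1})=A_1^{-1}A_3\qquad\text{and}\qquad X(A_1^{-1}A_3)X^{-1}=E^{-1}A_4.
\]
Conjugation by $P$ takes $E$ to $A_1$ and fixes $A_4$, so $A_1^{-1}A_4\in G$. Since $A_4$ commutes with $A_1$ and $E$, it follows that $A_1E^{-1}$ and $A_1^{-1}E$ lie in $G$. Moreover, $A_1$ commutes with $Q$, and it conjugates $P$ in the same way as $A_1A_4^{-1}\in G$ does. By Lemma~\ref{lalg}(3), $G$ is normal in $\langle G,A_1\rangle$ with cyclic quotient. The latter group contains $A_1$ and $A_2$, hence all the $A_i$, and so it equals $\T_g$ by Lemma~\ref{lQ}. As $\T_g$ is perfect, $G=\T_g$.

The element $X$ is a commutator by Proposition~\ref{pchain}. To treat $Y$, note that a reflection of the disc with crosscaps $M$ reverses $\partial M$. It therefore extends over $\Sigma$ by an orientation-reversing diffeomorphism interchanging $a_1$ and $a_2$. The resulting mapping class $\Phi$ satisfies
\[
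\Phi A_1\Phi^{-1}=A_2^{-1},\qquad \Phi A_2\Phi^{-1}=A_1^{-1},\qquad \Phi P\Phi^{-1}=P^{-1}.
\]
We choose the reflection according to the genus.

\medskip
\noindent\underline{$g=8$ or $g=9$}: Take a reflection of the circular model of $M$, so that $\Phi Q\Phi^{-1}=Q^{-1}$. Put $F=P^{-4}A_1Q^{(n+1)/2}\in\T_g$. Then
\[
[F,\Phi]=P^{-4}A_1Q^{(n+1)/2}\cdot Q^{(n+1)/2}A_2P^{-4}=P^{-7}Q^{n+1}=Y.
\]
We must check that $\Phi\in\T_g$. Let $x_1,\ldots,x_{g-2}$ be the classes of the cores of the crosscaps of $M$, oriented by an orientation of the disc. Then
\[
H_1(N_g;\R)=H_1(\Sigma;\R)\oplus\Big(\bigoplus\nolimits_i\R x_i\Big)\Big/\R\,(x_1+\cdots+x_{g-2}).
\]
On the first summand $\Phi$ has determinant $-1$. It sends $x_i$ to $-x_{\pi(i)}$, where $\pi$ is a product of $(n-1)/2$ transpositions. So its determinant on the second summand is $(-1)^{g-3}(-1)^{(n-1)/2}$. The total determinant is $(-1)^{g+(n-1)/2}$, which equals $1$ for $(g,n)=(8,5)$ and for $(g,n)=(9,7)$.

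\medskip
\noindent\underline{$g=7$ or $g=10$}: Put $j=2$ or $j=4$, respectively, and let $J=V_1\cdots V_j\in\T_g$. All conjugations in this paragraph are by elements of $\langle V_1,\ldots,V_{g-3}\rangle$, which commute with $A_1$ and $A_2$. For $g=7$, the element $Q_1$ is conjugate to $Q_0=J\cdot V_3V_4$. For $g=10$, the element $Q_1=Q_0V_7$ is conjugate to
\[
Q_0V_4=J\cdot V_4^{-1}(V_4V_5V_6V_7)V_4.
\]
In both cases $Q_1$ is conjugate to $JJ'$, where $J'$ is a conjugate of $J$. If $Q=Q_1^{\epsilon}$, it follows that $Y$ is conjugate to $F_1F_2$, where
\[
F_1=A_2^{-1}J^{\epsilon},\qquad F_2=A_1^{-1}J'^{\epsilon}.
\]

Now identify $M$ with $N_{g-2,1}$ as in Section~\ref{S2}, and take the reflection that reverses the row of crosscaps. Then $\Phi V_i\Phi^{-1}=V_{g-2-i}^{-1}$, and so
\[
\Phi F_1^{-1}\Phi^{-1}=A_1^{-1}(V_{g-2-j}\cdots V_{g-3})^{\epsilon}.
\]
A power of $Q_0$ conjugates $V_{g-2-j}\cdots V_{g-3}$ to $J$, so this element is conjugate to $F_2$. Finally, $F_1$ commutes with $V_{g-3}=U_{g-1}$. Hence $Y$ is a commutator by Lemma~\ref{lcom}.
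\end{proof}

\begin{proof}[Proof of Theorem B]
For $g\geq7$, apply Theorems~\ref{tlarge} and~\ref{tsmall}. For $2\leq g\leq6$, the abelianization of $\T_g$ is nontrivial~\cite{l1,st}, so no set of commutators generates $\T_g$.
\end{proof}

\end{document}
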